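\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A short proof that $i\,[\,\arctan(P),\,\arctan(Q)\,]$ is nonnegative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frank and Ivanisvili refuted Kato's conjecture on positive commutators by proving that $i\,[\,\arctan(P),\arctan(Q)\,]$ is nonnegative, with trace $\pi/2$. We give a short calculus proof of their theorem. Differentiating the integral kernel once in each variable exhibits the commutator as a positive superposition of rank-one projections onto indicator functions of intervals.
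\end{abstract}

\section{Introduction and main results}

We work in $L^2(\R)$, with the momentum operator $P=-i\frac{d}{dx}$ and the position operator $Q$ of multiplication by $x$. The purpose of this note is to give a simple, self-contained proof of the following theorem of Frank and Ivanisvili \cite[Theorem~1]{FI}.

\begin{theorem}\label{thm:main}
The commutator $C:=i\,[\,\arctan(P),\,\arctan(Q)\,]$ is a nonnegative trace class operator, and $\Tr C=\pi/2$.
\end{theorem}

\subsection*{The Howland--Kato commutator problem}

For which bounded real functions $f$ and $g$ is $i[\,f(P),g(Q)\,]\geq0$? The question goes back to Howland \cite{Howland}, who found the example $f(x)=\arctan(x/2)$, $g(x)=\tanh x$. Write $K_\sigma$ for the set of bounded real functions on $\R$ that extend analytically to the strip $|\operatorname{Im}z|<\sigma$ with nonnegative imaginary part in its upper half. Kato \cite{Kato} showed that the commutator is nonnegative if $f\in K_\sigma$ and $g\in K_\tau$ with $\sigma\tau=\pi/2$. Kato's conjecture, as formulated by Herbst and Kriete \cite{HK}, asserts that every nonzero nonnegative commutator arises in this way, up to a common change of sign of $f$ and $g$ and up to null sets. Partial results in its favor were obtained in \cite{HK,FH}.

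Theorem~\ref{thm:main} refutes the conjecture. Indeed, the derivative of $\pm\arctan$ has a pole at $i$, so for the pair in the theorem one could only have $\sigma\tau\leq1$.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite{FI}. There the integral kernel of $C$ is written as a rank-one kernel times $e^{-D(x,y)}$, and $D$ is expressed through an auxiliary integral operator. A bound on the norm of that operator, obtained from trigonometric inequalities and Schur's test, shows that $D$ is a squared Hilbert space distance. A Fock space version of Schoenberg's theorem then gives the result. The proof below starts from the same kernel but uses none of these steps.

\subsection*{A generalization and outline of the proof}

Only two pointwise inequalities for the function of $Q$ enter the argument, so we state the result in that generality.

\begin{proposition}\label{prop:general}
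Let $g\in C^3(\R)$ be real and bounded, and assume that $h:=g'$ satisfies
\begin{equation}\label{eq:hyp}
|h'|\leq h
\qquad\text{and}\qquad
h''\leq 2h
\qquad\text{on }\R.
\end{equation}
Then $C_g:=i\,[\,\arctan(P),\,g(Q)\,]$ is nonnegative and trace class, and $\Tr C_g=\frac12\int_\R h(x)\dd x$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g=\arctan$ we have $h(x)=(1+x^2)^{-1}$, and therefore
\begin{equation}\label{eq:arctan}
\frac{|h'|}{h}=\frac{2|x|}{1+x^2}\leq1,
\qquad
\frac{h''}{h}=2\Bigl(\frac{2x}{1+x^2}\Bigr)^2-\frac{2}{1+x^2}<2.
\end{equation}
Since $\int_\R h=\pi$, the theorem follows from Proposition~\ref{prop:general}.
\end{proof}

The proposition comes from the identity
\[
\langle u,C_gu\rangle=\iint_{a<b}w(a,b)\,\Bigl|\int_a^bu(x)\dd x\Bigr|^2\dd a\dd b,
\]
in which $w$ is minus the mixed partial derivative of the kernel of $C_g$. The inequalities \eqref{eq:hyp} make $w$ nonnegative. This way of proving that a kernel is positive semidefinite is classical. It is the two-variable form of P\'olya's convexity criterion \cite{Polya}, and it underlies Berman's biconvex covariances \cite{Berman}. Our contribution is the observation that it applies to $C_g$.

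Since \eqref{eq:hyp} does not require analyticity, we also see that Kato's conjecture cannot be repaired by lowering the constant $\pi/2$.

\begin{corollary}\label{cor:nonanalytic}
There is a bounded real function $g\in C^\infty(\R)$ such that $i\,[\,\arctan(P),g(Q)\,]$ is nonnegative and nonzero, while $g$ does not agree almost everywhere with any real-analytic function. In particular, $g$ and $-g$ belong to no class $K_\tau$.
\end{corollary}

\subsection*{Outline of this paper}

Section~\ref{sec:proof} proves Proposition~\ref{prop:general} and thereby completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains the proof of Corollary~\ref{cor:nonanalytic} and some further examples.

\section{Proof of Proposition~\ref{prop:general}}\label{sec:proof}

Let $g$ and $h$ be as in the proposition. By \eqref{eq:hyp} we have $h\geq0$, so $h$ is integrable because $g$ is bounded. Then $|h'|\leq h$ shows that $h'$ is integrable, so $h$ is bounded, and hence so is $h'$.

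\subsection*{The integral kernel of $C_g$}

The following formula is known; see \cite[Lemma~3.3]{HK} and \cite[Section~2]{FI}. We include a derivation.

\begin{lemma}\label{lem:kernel}
For $u\in C_c^1(\R)$ we have $(C_gu)(x)=\int_\R C_g(x,y)u(y)\dd y$, where
\begin{equation}\label{eq:kernel}
C_g(x,y):=\frac12\,e^{-|x-y|}\int_0^1h\bigl(tx+(1-t)y\bigr)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Since $\arctan p=\int_0^\infty e^{-r}\,r^{-1}\sin(rp)\dd r$ and $(e^{irP}u)(x)=u(x+r)$, we have
\[
\bigl(i\arctan(P)u\bigr)(x)=\frac12\int_0^\infty e^{-r}\,\frac{u(x+r)-u(x-r)}{r}\dd r.
\]
The integral converges absolutely, both pointwise and in $L^2$, because $u\in C_c^1(\R)$. Applying this formula to $gu$ and to $u$ gives
\[
(C_gu)(x)=\frac12\int_\R e^{-|x-y|}\,\frac{g(x)-g(y)}{x-y}\,u(y)\dd y,
\]
and the difference quotient of $g$ equals the integral in \eqref{eq:kernel}.
\end{proof}

\subsection*{A decomposition into intervals}

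Let $\Omega:=\{(a,b)\in\R^2:a<b\}$.

\begin{lemma}\label{lem:intervals}
There is a continuous function $w\geq0$ on $\Omega$ such that
\begin{equation}\label{eq:intervals}
C_g(x,y)=\iint_\Omega w(a,b)\,\one_{(a,b)}(x)\,\one_{(a,b)}(y)\dd a\dd b
\qquad\text{for all }x,y\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Define the $C^2$ function
\[
k(a,b):=\frac12\,e^{a-b}\int_0^1h\bigl(ta+(1-t)b\bigr)\dd t,
\]
which equals $C_g(a,b)$ for $a\leq b$, and put $w:=-\partial_a\partial_bk$. With $h$, $h'$ and $h''$ evaluated at $ta+(1-t)b$, differentiation under the integral sign gives
\begin{align*}
-\partial_bk(a,b)&=\frac12\,e^{a-b}\int_0^1\bigl(h-(1-t)h'\bigr)\dd t,\\
w(a,b)&=\frac12\,e^{a-b}\int_0^1\bigl(h+(2t-1)h'-t(1-t)h''\bigr)\dd t.
\end{align*}
By \eqref{eq:hyp}, the last integrand is at least
\[
\bigl(1-|2t-1|-2t(1-t)\bigr)\,h=2\min\{t,1-t\}^2\,h\geq0.
\]
Thus $w\geq0$. Since $h$ and $h'$ are bounded, both $k$ and $\partial_bk$ are $O(e^{a-b})$. Hence, for $x\leq y$,
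\[
\int_y^\infty\!\int_{-\infty}^xw(a,b)\dd a\dd b=-\int_y^\infty\partial_bk(x,b)\dd b=k(x,y)=C_g(x,y).
\]
This is \eqref{eq:intervals} for $x\leq y$, and both sides of \eqref{eq:intervals} are symmetric in $x$ and $y$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:general}}

Let $V:L^2(\R)\to L^2(\Omega)$ be the integral operator
\[
(Vu)(a,b):=\sqrt{w(a,b)}\int_\R\one_{(a,b)}(x)\,u(x)\dd x.
\]
By \eqref{eq:intervals} with $y=x$, the square of its kernel has integral
\[
\int_\R\iint_\Omega w(a,b)\,\one_{(a,b)}(x)\dd a\dd b\dd x=\int_\R C_g(x,x)\dd x=\frac12\int_\R h(x)\dd x<\infty,
\]
so $V$ is Hilbert--Schmidt. The kernel of $V^*V$ is the right side of \eqref{eq:intervals}. By Lemma~\ref{lem:kernel}, the bounded operators $C_g$ and $V^*V$ therefore agree on the dense subspace $C_c^1(\R)$. It follows that $C_g=V^*V$ is nonnegative and trace class, with
\[
\Tr C_g=\|V\|_{\rm HS}^2=\frac12\int_\R h(x)\dd x.
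\]
This proves Proposition~\ref{prop:general}, and with it Theorem~\ref{thm:main}. \qed

\section{Further examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:nonanalytic}]
Choose a real function $\chi\in C_c^\infty((2,3))$, not identically zero, and put $g:=\arctan+\varepsilon\chi$. Both inequalities in \eqref{eq:arctan} are strict on $[2,3]$, so $g'$ satisfies \eqref{eq:hyp} for small $\varepsilon>0$. By Proposition~\ref{prop:general}, $C_g$ is nonnegative with trace $\pi/2$. A real-analytic function equal to $g$ almost everywhere would equal $\arctan$ on $(-\infty,2)$, hence on all of $\R$, and this would force $\chi=0$.
\end{proof}

\begin{remark}
For $\alpha>0$, a dilation shows that $i[\,\arctan(\alpha P),g(Q)\,]$ is unitarily equivalent to $i[\,\arctan(P),g(\alpha Q)\,]$. Howland's example thus corresponds to $g(x)=\tanh(x/2)$ in Proposition~\ref{prop:general}. Here $h'/h=-g$ and $h''/h=(3g^2-1)/2$, so \eqref{eq:hyp} holds.

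In the same way, since $g(x)=\arctan(\gamma x)$ satisfies the hypotheses for $0<\gamma\leq1$, the operator $i[\,\arctan(\alpha P),\arctan(\beta Q)\,]$ is nonnegative with trace $\pi/2$ for all $\alpha,\beta>0$ with $\alpha\beta\leq1$. Beyond Theorem~\ref{thm:main}, finer spectral estimates in \cite{FI} give this for $\alpha\beta\leq3.125$. We do not recover that larger range.
\end{remark}

\end{document}
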